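# A short proof of the bigraded Bayer–Stillman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Busé, Checa and Tsigaridas proved that a bihomogeneous ideal and its bigeneric initial ideal have the same partial regularity region. We give a short proof of a sharper statement. One induction, on one exact sequence, computes both regions and reads them off from the generators of the initial ideal. The only input from genericity is obtained by applying a single derivation. No theorem on regularity or on generic initial ideals is assumed.

## 1. Statement and earlier work

Let $\Bbbk$ be a field of characteristic $0$. Let $S=\Bbbk[x_0,\dots,x_n,y_0,\dots,y_m]$, with $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$, and put $\mathfrak m=(x_0,\dots,x_n)$. Bidegrees are compared componentwise. Initial ideals are taken in the degree reverse lexicographic order with
$$x_0<\dots<x_n<y_0<\dots<y_m .$$
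For a bihomogeneous ideal $I$, the *bigeneric initial ideal* $\operatorname{bigin}(I)$ is $\operatorname{in}(gI)$ for generic $g\in \mathrm{GL}_{n+1}\times \mathrm{GL}_{m+1}$.

Following [BBCT], the *partial regularity region* $\operatorname{xreg}(I)$ is the set of $(a,b)\in\mathbb Z^2$ such that $H^i_{\mathfrak m}(I)_{(a',b')}=0$ for all $i\ge1$ and $(a',b')\ge(a-i+1,b)$. For a bigraded module $M$, put
$$r_b(M)=\sup\{a+i : H^i_{\mathfrak m}(M)_{(a,b)}\neq0\},\qquad \sup\emptyset=-\infty .$$
Since $H^0_{\mathfrak m}(I)=0$, the definition says that
$$(a,b)\in\operatorname{xreg}(I)\iff r_{b'}(I)\le a\ \text{ for all } b'\ge b. \tag{1}$$
For a sequence $h=(h_0,\dots,h_n)$ in $S_{(1,0)}$ and $0\le k\le n$, put
$$A_k(I;h)=\frac{(I,h_0,\dots,h_{k-1}):h_k}{(I,h_0,\dots,h_{k-1})}.$$

Let $J=\operatorname{bigin}(I)$. The main theorem of [BBCT, §4.2] states that for generic $h$, all $k$, and all $a\ge1$, $b\ge0$,
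$$A_k(I;h)_{(a,b)}=0\iff A_k(J;x)_{(a,b)}=0,$$
$$(a,b)\in\operatorname{xreg}(I)\iff(a,b)\in\operatorname{xreg}(J).$$

We prove a statement that contains both equivalences. An *$x$-generator* of a monomial ideal $J$ is a monomial in $J\setminus\mathfrak mJ$. Every minimal generator is an $x$-generator, and every $x$-generator is a minimal generator times a monomial in the $y$'s. In particular, the $x$-generators have bounded $x$-degree. A monomial has *class $k$* if it is divisible by $x_k$ but by none of $x_0,\dots,x_{k-1}$.

**Theorem.** *Let $I\subseteq S$ be a bihomogeneous ideal and let $J=\operatorname{bigin}(I)$.*

**(A)** *For every $b\in\mathbb Z$,*
$$r_b(I)=r_b(J)=\sup\{a: J\text{ has an $x$-generator of bidegree }(a,b)\}.$$
*Hence, by (1),*
$$\operatorname{xreg}(I)=\operatorname{xreg}(J)=\{(a,b)\in\mathbb Z^2: J\text{ has no $x$-generator of bidegree}\ge(a+1,b)\}.$$

**(B)** *For generic $h$ and all $k,a,b$, the spaces $A_k(I;h)_{(a,b)}$ and $A_k(J;x)_{(a,b)}$ have the same dimension. It is the number of $x$-generators of $J$ of class $k$ and bidegree $(a+1,b)$.*

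### Earlier results and proofs

The singly graded theorem is due to Bayer and Stillman [BS]. For the single number $\sup_b r_b(I)$, bigraded versions are due to Aramova–Crona–De Negri [ACD] and Römer [R]; see also Lavila-Vidal [L, §5.3]. McGinnis [M] treats the different question of total regularity.

The proof for the region in [BBCT, §4] goes through seven lemmas and a regularity criterion. It uses:

- generic nonzerodivisors modulo a saturation;
- a spectral sequence, to prove eventual vanishing of cohomology;
- results of Chardin and Holanda [CH] on truncations;
- the Borel-fixedness of $\operatorname{bigin}(I)$ and the associated primes of Borel-fixed ideals.

The connection with generators is then proved separately.

Another route is to view each $\bigoplus_a I_{(a,b)}$ as a $\Bbbk[x]$-module, as in [L] and [CH], and quote the Bayer–Stillman theorem for modules [E, §20.5]. This moves the difficulty into the quoted theorem. The usual arguments ([BS], [E], [T]) show that the variables form a filter-regular sequence, express regularity through the resulting colon modules, and compare these modules. They then treat the generators of a Borel-fixed ideal in a further step.

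### What is new

We keep Bayer and Stillman's idea of cutting by the smallest variable, but we cut the module $I$ rather than $S/I$. On $I$, the variable $x_0$ is automatically a nonzerodivisor. The module $I/x_0I$ differs from the image of $I$ in $S/(x_0)$ by a module $T$ whose Hilbert function counts $x$-generators. This one count shows that $T$ is torsion, compares $I$ with $J$, and gives the degrees of the generators.

None of the tools in the list above is used, and the regularity criterion becomes a corollary. The stability of $J$ is proved directly, without the Borel group. The conclusion is also sharper than that of [BBCT]: it holds for each $b$ separately, on all of $\mathbb Z^2$, and with equalities of dimensions.

### Background used

For a bigraded subspace $V\subseteq S$, the dimension of $V_{(a,b)}$ is the number of distinct leading monomials of its nonzero elements.

Local cohomology $H^i=H^i_{\mathfrak m}$ is the cohomology of the Čech complex on $x_0,\dots,x_n$. We use only the following elementary properties [BrS].

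- Short exact sequences give long exact sequences.
- Every element of $H^i(M)$ is killed by a power of $\mathfrak m$.
- If $M$ is $\mathfrak m$-torsion, then $H^0(M)=M$ and $H^i(M)=0$ for $i>0$.
- If $x_0M=0$, then $x_0$ may be omitted from the Čech complex.

## 2. Two lemmas

Call a monomial ideal $J$ *$x$-stable* if $x_ju/x_i\in J$ whenever $u\in J$ is a monomial, $x_i\mid u$ and $j>i$.

The statement of the first lemma is due to Galligo [Ga], and to [ACD] in the bigraded case. The general device of differentiating along the change of coordinates is borrowed from Green [Gr].

**Lemma 1.** *There is an $x$-stable monomial ideal $J$ such that $\operatorname{in}(gI)=J$ for all $g$ in a nonempty Zariski open set $U\subseteq\mathrm{GL}_{n+1}\times\mathrm{GL}_{m+1}$.*

*Proof.* Let $K=\Bbbk(s_{lp},t_{lp})$ be a field of rational functions. Let $\gamma$ be the $K$-automorphism of $K[x,y]$ given by
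$$\gamma(x_l)=\sum_p s_{lp}x_p,\qquad \gamma(y_l)=\sum_p t_{lp}y_p.$$
The $K$-span $L$ of $\gamma(I)$ is an ideal with the same Hilbert function as $I$. Let $J\subseteq S$ be the ideal spanned by the leading monomials of $L$.

Choose finitely many monic elements $\sum_\nu c_\nu\gamma(f_\nu)$ of $L$, with $c_\nu\in K$ and $f_\nu\in I$, whose leading monomials generate $J$. Let $U$ be the set of $g$ at which all the $c_\nu$ are defined. Specializing $\gamma$ to $g\in U$ gives $J\subseteq\operatorname{in}(gI)$. Equality holds because the Hilbert functions agree.

For $i<j$, consider the derivation
$$\delta=x_j\frac{\partial}{\partial x_i}-\sum_l s_{li}\frac{\partial}{\partial s_{lj}}$$
of $K[x,y]$. We have $\delta(\gamma(x_l))=s_{li}x_j-s_{li}x_j=0$ and $\delta(\gamma(y_l))=0$, so $\delta$ kills $\gamma(S)$. Since $\delta(K)\subseteq K$, it follows that $\delta(L)\subseteq L$.

Let $f\in L$ be monic, with leading monomial $u$ divisible by $x_i$. The first part of $\delta$ sends $f$ to a polynomial with leading monomial $x_ju/x_i$, because the characteristic is $0$. The second part acts only on coefficients, so it produces only monomials $\le u<x_ju/x_i$. Thus $x_ju/x_i=\operatorname{in}(\delta f)\in J$. ∎

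The second lemma is standard. Its proof needs no finiteness theorem.

**Lemma 2.** *Let $M$ be a bigraded $S$-module.*

(a) *If $x_0$ is a nonzerodivisor on $M$, then $r_b(M)=r_b(M/x_0M)$.*

(b) *If $T\subseteq M$ is a bigraded submodule that vanishes in large $x$-degree, then*
$$r_b(M)=\max\big\{\sup\{a:T_{(a,b)}\ne0\},\ r_b(M/T)\big\}.$$

*Proof.* (a) Put $N=M/x_0M$, and omit the fixed second degree $b$ from subscripts. For all integers $i$ and $a$ there is an exact sequence
$$H^i(M)_a\to H^i(N)_a\to H^{i+1}(M)_{a-1}\xrightarrow{\,x_0\,}H^{i+1}(M)_a .$$
The first three terms give $r_b(N)\le r_b(M)$. Conversely, let $0\neq z\in H^{i+1}(M)_{a-1}$, and take the largest $e\ge0$ with $x_0^ez\ne0$. Then $x_0^ez$ comes from $H^i(N)_{a+e}$, so $r_b(N)\ge a+i$. Hence $r_b(N)\ge r_b(M)$.

(b) The module $T$ is $\mathfrak m$-torsion. So $0\to T\to H^0(M)\to H^0(M/T)\to0$ is exact, and $H^i(M)\cong H^i(M/T)$ for $i>0$. ∎

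## 3. Proof of the theorem

**Proposition.** *Let $I$ be any bihomogeneous ideal such that $J=\operatorname{in}(I)$ is $x$-stable. Then:*

(i) $r_b(I)=\sup\{a: J\text{ has an $x$-generator of bidegree }(a,b)\}$.

(ii) *$\dim A_k(I;x)_{(a,b)}$ is the number of $x$-generators of $J$ of class $k$ and bidegree $(a+1,b)$.*

*Proof.* We use induction on the number of $x$-variables. If there are none, then $\mathfrak m=0$, the only cohomology is $H^0(I)=I$, and every monomial of $J$ is an $x$-generator. Both sides of (i) are $0$ if $I_{(0,b)}\ne0$ and $-\infty$ otherwise. Statement (ii) is vacuous.

Otherwise, let a bar denote the image in $\bar S=S/(x_0)$, and consider the exact sequence
$$0\to T\to I/x_0I\to\bar I\to0,\qquad T=(I\cap x_0S)/x_0I. \tag{2}$$
In the reverse lexicographic order, a nonzero bihomogeneous polynomial $f$ satisfies
$$x_0\mid\operatorname{in}(f)\iff x_0\mid f. \tag{3}$$

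*The quotient $\bar I$.* By (3), $\operatorname{in}(\bar f)=\operatorname{in}(f)$ whenever $\bar f\neq0$. Hence $\operatorname{in}(\bar I)=\bar J$. This ideal is $x$-stable, so the induction hypothesis applies to $\bar I$. The $x$-generators of $\bar J$ are exactly the $x$-generators of $J$ that are not divisible by $x_0$.

*The kernel $T$.* By (3), the leading monomials of $I\cap x_0S$ are the monomials of $J\cap x_0S$. Those of $x_0I$ are the monomials of $x_0J$. Moreover,
$$x_0J=\mathfrak mJ\cap x_0S.$$
Indeed, suppose that $u=x_jv$ is divisible by $x_0$, where $v\in J$ is a monomial. If $j=0$, then $u\in x_0J$. If $j>0$, then $x_0\mid v$, and $u/x_0=x_jv/x_0\in J$ by stability. Therefore
$$\dim T_{(a,b)}=\#\{\text{$x$-generators of $J$ of bidegree $(a,b)$ divisible by }x_0\}. \tag{4}$$
In particular, $T$ vanishes in large $x$-degree.

*Conclusion.* Lemma 2 and (2) give
$$r_b(I)=r_b(I/x_0I)=\max\big\{\sup\{a:T_{(a,b)}\neq0\},\ r_b(\bar I)\big\}.$$
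By (4), the first entry accounts for the $x$-generators divisible by $x_0$. By induction, the second accounts for all the others. This proves (i).

Multiplication by $x_0$ identifies $((I:x_0)/I)_{(a,b)}$ with $T_{(a+1,b)}$, so (4) gives (ii) for $k=0$. For $k\ge1$, the module $A_k(I;x)$ is the kernel of $x_k$ on $\bar S/(\bar I,x_1,\dots,x_{k-1})$, so (ii) holds by induction. ∎

**Proof of the Theorem.** Take $J$ and $U$ from Lemma 1. For $g\in U$, both $gI$ and $J$ have the $x$-stable initial ideal $J$, so the Proposition applies to both. Since $g$ preserves $\mathfrak m$ and the bigrading, $r_b(gI)=r_b(I)$. This proves (A).

For (B), fix a $y$-block that occurs in $U$. The $x$-blocks that complete it to an element of $U$ form a nonempty open set, and so do their inverses. Thus for generic $h$ there is $g\in U$ with $g(h_k)=x_k$ for all $k$. This $g$ induces $A_k(I;h)\cong A_k(gI;x)$, and (B) follows from (ii). ∎

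**Remark.** The index $b$ is never changed in the argument. The proof therefore applies verbatim when the $y$-variables are divided into several blocks and $b$ is a vector, with one generic matrix for each block. This gives the multigraded version of the theorem expected in [BBCT, §6].

## 4. Consequences

The proof of the main theorem is complete. We now recover the criterion and the statements on generators from [BBCT, §§4.1, 5].

**Corollary 1.** *Let $J=\operatorname{bigin}(I)$ and let $h$ be generic.*

(a) *For $a\geq0$, we have $(a,b)\in\operatorname{xreg}(I)$ if and only if $A_k(I;h)_{(a',b')}=0$ for all $k$ and all $(a',b')\ge(a,b)$.*

(b) *If $(a,b)\in\operatorname{xreg}(I)$, then $J$ has no minimal generator of bidegree $\ge(a+1,b)$.*

(c) *If $(a,b)\in\operatorname{xreg}(I)$ and $(a-1,b)\notin\operatorname{xreg}(I)$, then $J$ has a minimal generator of some bidegree $(a,b')$. If also $(a-1,b+1)\in\operatorname{xreg}(I)$, one can take $b'\le b$.*

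*Proof.* Part (a) follows from (A) and (B), since every monomial of positive $x$-degree has a class. Part (b) follows from (A), since minimal generators are $x$-generators.

In (c), part (A) gives an $x$-generator of bidegree $(a,b'')$ with $b''\ge b$. The extra hypothesis forces $b''=b$. This $x$-generator is a minimal generator times a monomial in the $y$'s. ∎

For $a\ge1$, one may stop in (a) at any $k_0$ with $(I,h_0,\dots,h_{k_0})\supseteq\mathfrak m$, since the later $A_k$ vanish in positive $x$-degree. This is the form of the criterion in [BBCT].

The arXiv version of [BBCT, §5] asserts $b'\le b$ in (c) without the extra hypothesis, but some such hypothesis is needed. For $I=(x_n^2y_m^2)$ we have $J=I$ and $\operatorname{xreg}(I)=\{(a,b):a\ge2\}$. Thus $(2,1)$ lies in the region and $(1,1)$ does not, yet the only minimal generator has bidegree $(2,2)$.

Finally, let $\mathfrak b=\mathfrak m\cdot(y_0,\dots,y_m)$. The Maclagan–Smith region $\operatorname{reg}(I)$ [MS] consists of the $(a,b)$ such that $H^i_{\mathfrak b}(I)$ vanishes in all bidegrees $\ge(a-\lambda,b-\mu)$ whenever $\lambda,\mu\ge0$ and $\lambda+\mu=i-1$. It is shown in [BBCT, §5] that $\operatorname{reg}(I)+(s,0)\subseteq\operatorname{xreg}(I)$ for some $0\le s\le n$. In fact no shift is needed. This can also be extracted from the Tor estimates in [CH, §3]; we give a direct proof.

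**Corollary 2.** *We have $\operatorname{reg}(I)\subseteq\operatorname{xreg}(I)$. Hence, if $(a,b)\in\operatorname{reg}(I)$, then $\operatorname{bigin}(I)$ has no minimal generator of bidegree $\ge(a+1,b)$.*

*Proof.* Fix $(a,b)\in\operatorname{reg}(I)$. Call a bihomogeneous ideal $\mathfrak c$ *good* if $H^i_{\mathfrak c}(I)_{(a',b')}=0$ whenever $a'+i>a$ and $b'\ge b$. Taking $\mu=0$ and noting that $H^0_{\mathfrak b}(I)=0$, we see that $\mathfrak b$ is good.

Adjoining $x_j$ to the Čech complex of $\mathfrak c$ gives an exact sequence
$$H^{i-1}_{\mathfrak c}(I)[x_j^{-1}]\to H^i_{\mathfrak c+(x_j)}(I)\to H^i_{\mathfrak c}(I).$$
Suppose that $\mathfrak c$ is good and $b'\ge b$. Then $H^{i-1}_{\mathfrak c}(I)_{(a',b')}=0$ for all large $a'$, so the localization on the left vanishes in $y$-degree $b'$. Thus $\mathfrak c+(x_j)$ is good.

Adjoining $x_0,\dots,x_n$ to $\mathfrak b$ in turn shows that $\mathfrak m$ is good, which means that $(a,b)\in\operatorname{xreg}(I)$. The last claim follows from Corollary 1(b). ∎
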